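# A short proof of the Echterhoff–Williams structure theorem for central twisted transformation group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a group $G$ with a representation group $H$, Echterhoff and Williams proved that every central twisted crossed product $C_0(X)\rtimes_{\mathrm{id},u}G$ is equivariantly Morita equivalent over $X$ to a pull-back of $C^*(H)$, twisted by a $\widehat G_{\mathrm{ab}}$-bundle. We give a short proof by showing that the two algebras have the same fibres and a common generating family of sections. The proof gives an isomorphism, which answers a question raised in their paper.

## 1. The theorem

All locally compact groups and spaces are second countable and Hausdorff. Cocycles are Borel and normalized, and groups act trivially on coefficients. Fix a locally compact group $G$ and a locally compact space $X$, and let
$$K=\operatorname{Hom}(G,\mathbb T)=\widehat G_{\mathrm{ab}}.$$

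A *system* is a $C_0(X)$-algebra with a $C_0(X)$-linear action of $K$. An isomorphism of systems is a $C_0(X)$-linear, $K$-equivariant $*$-isomorphism. For $u\in Z^2(G,C(X,\mathbb T))$, put $u_x(s,t)=u(s,t)(x)$ and
$$A_u=C_0(X)\rtimes_{\mathrm{id},u}G .$$
This full crossed product is a system under the dual action, in which $\gamma\in K$ multiplies elements of $L^1(G,C_0(X))$ by $\bar\gamma$.

For a Borel function $f:G\to\mathbb T$, let $\partial f(s,t)=f(s)f(t)\overline{f(st)}$. A cocycle $v\in Z^2(G,C(X,\mathbb T))$ is *pointwise trivial* if every $v_x$ has this form. In that case, set
$$\mathcal E_v=\{(f,x):\partial f=v_x\},\qquad p(f,x)=x,\qquad \gamma(f,x)=(\gamma f,x).$$

Let $1\to Z\to H\xrightarrow{q}G\to1$ be a locally compact central extension. Choose a Borel section $c$ with $c(e)=e$, and put $\eta(s,t)=c(s)c(t)c(st)^{-1}$. The group $H$ is a *representation group* for $G$ if
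$$\operatorname{tg}:\widehat Z\to H^2(G,\mathbb T),\qquad \chi\mapsto[\chi\circ\eta],$$
is bijective. A group that has one is called *smooth*. The algebra $C^*(H)$ is a $C_0(\widehat Z)$-algebra through $C^*(Z)\cong C_0(\widehat Z)$, where $\hat k(\chi)=\int_Zk(z)\chi(z)\,dz$. An element $\gamma\in K$ acts on $C^*(H)$ by multiplying $L^1(H)$ by $\bar\gamma\circ q$.

The topology of $\mathcal E_v$, the pull-back $\varphi^*$ and the product $*$ are those of [EW02], and are recalled in Section 2.

**Theorem A.** *Let $H$ be a representation group for $G$, and let $u\in Z^2(G,C(X,\mathbb T))$. Define*
$$\varphi(x)=\operatorname{tg}^{-1}[u_x],\qquad (u_\varphi)_x=\varphi(x)\circ\eta,\qquad v=u\,\overline{u_\varphi}.$$
*Then $\varphi:X\to\widehat Z$ is continuous, $v$ is a pointwise trivial cocycle, $\mathcal E_v$ is a locally compact free and proper $K$-bundle over $X$, and there is an isomorphism of systems*
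$$A_u\cong\mathcal E_v*\varphi^*C^*(H).$$
*In particular, the two systems are $C_0(X)$-Morita equivalent.*

The same argument gives a statement for arbitrary $G$.

**Theorem B.** *Let $w\in Z^2(G_{\mathrm{ab}},C(X,\mathbb T))$ be pointwise trivial, with inflation $\inf w$ to $G$. Let $\sigma\in Z^2(G,C(X,\mathbb T))$ and $u=(\inf w)\sigma$. Then $A_u\cong\mathcal E_w*A_\sigma$ as systems.*

### Previous results

With Morita equivalence in place of isomorphism, Theorem A is the main theorem of Echterhoff and Williams [EW02, Theorem 2.9], and Theorem B is their Theorem 2.2. Isomorphism was known when $v$, respectively $w$, is locally trivial [EW98, Theorem 5.3]. By a theorem of Rosenberg [Ro86], this covers compactly generated $G_{\mathrm{ab}}$. Whether isomorphism holds without local triviality was left open in [EW02, Remark 2.3]. I know of no later answer, and of no other proof of the general theorem.

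The proof in [EW02] first shows that $v$ is cohomologous to a cocycle $\inf w$, and computes the spectrum of $C_0(X)\rtimes_{\mathrm{id},w}G_{\mathrm{ab}}$. It then decomposes a crossed product by $G_{\mathrm{ab}}\times G$ in two ways, using the Packer–Raeburn decomposition theorem [PR89]. Finally it takes a further crossed product by $K$, and applies an equivariant version of an imprimitivity theorem from [RW85] together with Takai duality for twisted actions [Qu86].

### What is new

The proof below needs none of those steps, and its conclusion is stronger. A point $(f,x)$ of $\mathcal E_v$ already gives an isomorphism between the fibres over $x$, namely multiplication by $f$. Lemma 3 assembles these isomorphisms without using local sections of $\mathcal E_v$.

Several ingredients are known, and we prove them again so that no result of [EW98], [EW02] or [RW91] is assumed. The bundle $\mathcal E_v$ goes back to Smith [Sm75] and Raeburn–Williams [RW91]. Lemma 2, and the role of the openness of $\partial$ in it, come from [RW91, Proposition 3.1] and [EW02, Proposition 1.5]. The conclusions of Lemma 1 are also known; see [EW02, §1]. Proposition 4 is [EW98, Lemmas 6.3 and 6.5], and the fibres of $C^*(H)$ were described by Packer and Raeburn [PR92]. The partition of unity argument in Lemma 3 is standard.

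## 2. Definitions and standard facts

### Cochains

Fix a probability measure $m$ on $G$ equivalent to Haar measure. Let $P_n$ be the group of Borel maps $G^n\to\mathbb T$ modulo equality almost everywhere. It is Polish, with invariant metric $d(f,g)=\int|f-g|\,dm^n$.

Almost everywhere convergence of a sequence implies convergence in $P_n$, and every convergent sequence has an almost everywhere convergent subsequence. Hence the coboundary maps $P_n\to P_{n+1}$ are continuous. So are the inclusion $K\to P_1$, the map $x\mapsto u_x\in P_2$ and, for $a\in L^1(G)$, the map $f\mapsto fa$ from $P_1$ to $L^1(G)$. Let $\underline Z^2$ be the closed subgroup $\ker(P_2\to P_3)$.

We use two general facts.

**(F1)** A Borel homomorphism between Polish groups is continuous. If it is surjective, it is also open [BK96, §1.2].

**(F2)** Passing to almost everywhere classes does not change cohomology. In particular, the natural maps $K\to\ker(\partial:P_1\to P_2)$ and $H^2(G,\mathbb T)\to\underline Z^2/\partial P_1$ are bijective [Mo76a, Theorems 3 and 5].

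If $\partial f_0=v_x$, then the exact Borel solutions of $\partial f=v_x$ form the coset $Kf_0$ by (F1). By (F2), they correspond bijectively to the solutions in $P_1$. Thus $\mathcal E_v$ is identified with the closed set
$$\{(f,x)\in P_1\times X:\partial f=v_x\text{ in }P_2\},$$
and this defines its topology.

### Fibres

The fibre of a $C_0(X)$-algebra $D$ at $x$ is $D(x)=D/\overline{C_0(X\setminus\{x\})D}$. We write $b(x)$ for the image of $b\in D$.

**(F3)** The function $x\mapsto\|b(x)\|$ is upper semicontinuous, vanishes at infinity, and has supremum $\|b\|$. Also $(\psi b)(x)=\psi(x)b(x)$ for $\psi\in C_0(X)$ [Wi07, Appendix C].

### Twisted group algebras

For $\omega\in Z^2(G,\mathbb T)$, an *$\omega$-representation* is a Borel map $U$ from $G$ to the unitaries of a separable Hilbert space such that $U_sU_t=\omega(s,t)U_{st}$. The algebra $C^*(G,\omega)$ is the completion of $L^1(G)$, with twisted convolution and involution, in the norm $\sup_U\|U(a)\|$. Here $U(a)=\int a(s)U_s\,ds$.

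For Borel $f:G\to\mathbb T$ with $f(e)=1$, the map $U\mapsto fU$ is a bijection from $\omega$-representations to $(\partial f)\omega$-representations, and $(fU)(a)=U(fa)$. So $a\mapsto fa$ extends to an isomorphism
$$M_f:C^*(G,(\partial f)\omega)\longrightarrow C^*(G,\omega).\tag{1}$$
It commutes with the dual actions, which are given by $\gamma\mapsto M_{\bar\gamma}$.

The nondegenerate representations of $A_u$ are the integrated forms of commuting pairs $(\pi,U)$, where $\pi$ is a nondegenerate representation of $C_0(X)$ and $U$ is a Borel unitary map with $U_sU_t=\pi(u(s,t))U_{st}$ [PR89]. Such a representation factors through $A_u(x)$ exactly when $\pi(\psi)=\psi(x)1$ for all $\psi$, and then $U$ is an arbitrary $u_x$-representation. Hence
$$A_u(x)=C^*(G,u_x),\qquad(\psi\otimes a)(x)=\psi(x)a.\tag{2}$$
Here $\psi\otimes a$ denotes $s\mapsto a(s)\psi$, for $\psi\in C_c(X)$ and $a\in L^1(G)$. These elements span a dense subspace of $A_u$, and $\|\psi\otimes a\|\le\|\psi\|_\infty\|a\|_1$.

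### Pull-backs

Let $B$ be a $C_0(Y)$-algebra and let $\varphi:X\to Y$ be continuous. Then $\varphi^*B=C_0(X)\otimes_{C_0(Y)}B$ is the quotient of $C_0(X,B)$ by the closed span of the elements $\psi(g\circ\varphi)\otimes b-\psi\otimes gb$, where $g\in C_0(Y)$. Their values at $x$ span a dense subspace of the kernel of $B\to B(\varphi(x))$. Hence
$$(\varphi^*B)(x)=B(\varphi(x)),\qquad(\psi\otimes b)(x)=\psi(x)\,b(\varphi(x)).\tag{3}$$
A $C_0(Y)$-linear action on $B$ induces an action on $\varphi^*B$ through the second factor.

### The product with a bundle

A *free and proper $K$-bundle* is a locally compact free and proper $K$-space $E$ with a continuous open surjection $p:E\to X$ whose fibres are the orbits.

For a system $(B,\beta)$, let $E\times_KB$ be the $C^*$-algebra of continuous functions $F:E\to B$ such that
$$F(\gamma^{-1}\xi)=\beta_\gamma(F(\xi))$$
and the function $p(\xi)\mapsto\|F(\xi)\|$ vanishes at infinity on $X$. This function is continuous because $p$ is open. The group $K$ acts on $E\times_KB$ by $F\mapsto\beta_\gamma\circ F$, and $C_0(X\times X)$ acts by
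$$((\psi_1\otimes\psi_2)F)(\xi)=\psi_1(p(\xi))\,\psi_2\cdot F(\xi).$$
The system $E*B$ is the restriction of $E\times_KB$ to the diagonal, that is, its quotient by the ideal corresponding to the complement of the diagonal. So $(E*B)(x)$ is the fibre of $E\times_KB$ at $(x,x)$.

## 3. The map $\varphi$ and the bundle $\mathcal E_v$

This section shows that the right-hand side in Theorem A is defined.

**Lemma 1.** *Under the hypotheses of Theorem A, $\varphi$ is continuous and $\partial P_1$ is closed in $P_2$.*

*Proof.* The homomorphism
$$\Theta:P_1\times\widehat Z\to\underline Z^2,\qquad\Theta(f,\chi)=(\partial f)(\chi\circ\eta),$$
is continuous. Since $\operatorname{tg}$ is bijective, (F2) shows that $\Theta$ is onto and that $r(\Theta(f,\chi))=\chi$ defines a homomorphism $r:\underline Z^2\to\widehat Z$. By (F1), $\Theta$ is open, so $r$ is continuous. Now $\varphi(x)=r(u_x)$ and $\partial P_1=\ker r$. ∎

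**Lemma 2.** *If $\partial P_1$ is closed in $P_2$ and $v$ is pointwise trivial, then $\mathcal E_v$ is a free and proper $K$-bundle over $X$.*

*Proof.* The space $\mathcal E_v$ is metrizable. The action is continuous and free, and its orbits are the fibres of the continuous surjection $p$.

By (F1) and (F2), the map $K\to\ker\partial$ is a homeomorphism. Therefore $(\gamma,\xi)\mapsto(\gamma\xi,\xi)$ is a homeomorphism of $K\times\mathcal E_v$ onto the closed set $\{(\xi',\xi):p(\xi')=p(\xi)\}$: its inverse recovers $\gamma=f'\bar f$ from $\xi'=(f',x)$ and $\xi=(f,x)$. So the action is proper.

By (F1), the map $\partial:P_1\to\partial P_1$ is open. For open sets $O\subseteq P_1$ and $W\subseteq X$,
$$p\bigl(\mathcal E_v\cap(O\times W)\bigr)=\{x\in W:v_x\in\partial(O)\}.$$
So $p$ is open.

For local compactness, choose $\varepsilon>0$ such that $K_0=\{\gamma\in K:d(\gamma,1)\le3\varepsilon\}$ is compact. It suffices to show that the closed set $\mathcal E_v\cap(Q\times C)$ is compact whenever $Q\subseteq P_1$ is a closed ball of radius $\varepsilon$ and $C\subseteq X$ is compact.

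Take a sequence $(f_n,x_n)$ in this set. We may assume that $x_n$ converges. Since $p$ is an open surjection, $(x_n)$ lifts to a convergent sequence $(g_n,x_n)$ in $\mathcal E_v$. Write $f_n=\gamma_ng_n$ with $\gamma_n\in K$. For a sufficiently large $N$ and all $n\ge N$,
$$d(\gamma_n,\gamma_N)\le d(f_n,f_N)+d(g_n,g_N)\le3\varepsilon.$$
Thus $\gamma_n\in\gamma_NK_0$. So $(\gamma_n)$, and hence $(f_n,x_n)$, has a convergent subsequence. ∎

## 4. Identifying the algebras

**Lemma 3.** *Let $u\in Z^2(G,C(X,\mathbb T))$ and let $D$ be a system. Suppose that*

1. *each fibre $D(x)$ is identified $K$-equivariantly with $C^*(G,u_x)$;*
2. *for all $\psi\in C_c(X)$ and $a\in L^1(G)$, some element of $D$ has value $\psi(x)a$ at every $x\in X$.*

*Then $D\cong A_u$ as systems.*

*Proof.* By (F3), the map $b\mapsto(b(x))_x$ embeds $D$ isometrically, equivariantly and $C_0(X)$-linearly in the $C^*$-product $\prod_xC^*(G,u_x)$. Its image contains the span $S$ of the sections $x\mapsto\psi(x)a$. We show that the image is $\overline S$.

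Let $b\in D$ and $\varepsilon>0$. At any given point, some element of $S$ is at distance less than $\varepsilon$ from $b$, because $L^1(G)$ is dense in the fibre. By upper semicontinuity this remains true in a neighbourhood. So we can cover the compact set $C=\{x:\|b(x)\|\ge\varepsilon\}$ by finitely many open sets $W_i$, with $b_i\in S$ satisfying $\|b(x)-b_i(x)\|<\varepsilon$ on $W_i$.

Choose nonnegative $\rho_i\in C_c(W_i)$ with $\sum\rho_i\le1$ everywhere and $\sum\rho_i=1$ on $C$. Then $\sum\rho_ib_i\in S$, and
$$b-\sum\rho_ib_i=\sum\rho_i(b-b_i)+\Bigl(1-\sum\rho_i\Bigr)b$$
has norm at most $\varepsilon$ in every fibre. Thus $D\cong\overline S$.

By (2), $A_u$ also satisfies both hypotheses, so $A_u\cong\overline S$ as well. ∎

We apply the lemma twice.

**Proposition 4.** *Let $H$ be a central extension of $G$ by $Z$, let $\varphi:X\to\widehat Z$ be continuous, and put $(u_\varphi)_x=\varphi(x)\circ\eta$. Then $\varphi^*C^*(H)\cong A_{u_\varphi}$ as systems.*

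*Proof.* The map $u_\varphi$ is a Borel cocycle, since it is the composition of $\eta$ with the continuous homomorphism $Z\to C(X,\mathbb T)$ given by $z\mapsto\varphi(\cdot)(z)$.

*Fibres.* The representations of $C^*(H)(\chi)$ are the unitary representations $V$ of $H$ with $V_z=\chi(z)1$ for $z\in Z$. They correspond bijectively to the $(\chi\circ\eta)$-representations $U$ of $G$ through $V_{c(s)z}=\chi(z)U_s$. A representation $V$ defined by this formula is continuous by (F1).

Normalize Haar measures so that $\int_Hb=\int_G\int_Zb(c(s)z)\,dz\,ds$. For $b\in L^1(H)$ we then have
$$V(b)=U(R_\chi b),\qquad\text{where}\quad(R_\chi b)(s)=\int_Zb(c(s)z)\chi(z)\,dz.$$
So $R_\chi$ induces an isometric $*$-homomorphism $C^*(H)(\chi)\to C^*(G,\chi\circ\eta)$, and the formula shows that it is equivariant.

For $a\in L^1(G)$ and $k\in L^1(Z)$, define $b_{a,k}\in L^1(H)$ by $b_{a,k}(c(s)z)=a(s)k(z)$. Then
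$$R_\chi b_{a,k}=\hat k(\chi)\,a,\tag{4}$$
so the homomorphism is onto. Together with (3), this gives hypothesis 1 of Lemma 3.

*Sections.* Let $\psi\in C_c(X)$ and $a\in L^1(G)$. Fourier transforms are dense in $C_0(\widehat Z)$, so some $\hat k$ has no zero on the compact set $\varphi(\operatorname{supp}\psi)$. Put $\psi'=\psi/(\hat k\circ\varphi)$ on $\operatorname{supp}\psi$ and $\psi'=0$ elsewhere. Then $\psi'\in C_c(X)$. By (3) and (4), $\psi'\otimes b_{a,k}$ has value $\psi(x)a$ at every $x$. This is hypothesis 2. ∎

**Proposition 5.** *Let $u,\sigma\in Z^2(G,C(X,\mathbb T))$ and let $p:E\to X$ be a free and proper $K$-bundle. Suppose that $(f_\xi)_{\xi\in E}$ are Borel functions $G\to\mathbb T$ such that $\xi\mapsto f_\xi$ is continuous into $P_1$ and*
$$f_{\gamma\xi}=\gamma f_\xi,\qquad u_{p(\xi)}=(\partial f_\xi)\,\sigma_{p(\xi)}.$$
*Then $E*A_\sigma\cong A_u$ as systems.*

*Proof.* Put $I=E\times_KA_\sigma$. For $\rho,\psi\in C_c(X)$ and $a\in L^1(G)$, define
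$$F_{\rho,\psi,a}(\xi)=\rho(p(\xi))\;\psi\otimes f_\xi a.\tag{5}$$
This is a continuous function $E\to A_\sigma$, and it vanishes off $p^{-1}(\operatorname{supp}\rho)$. Replacing $\xi$ by $\gamma^{-1}\xi$ multiplies $f_\xi a$ by $\bar\gamma$, which is the dual action. Hence $F_{\rho,\psi,a}\in I$.

*Fibres.* Fix $x\in X$ and $\xi\in p^{-1}(x)$. Let $J_1$ and $J_2$ be the closed ideals of $I$ corresponding to the open sets $(X\setminus\{x\})\times X$ and $X\times(X\setminus\{x\})$. The union of these sets is the complement of $(x,x)$, so
$$(E*A_\sigma)(x)=I/(J_1+J_2).$$

Evaluation at $\xi$ is an equivariant $*$-homomorphism $I\to A_\sigma$. By (5) its range is dense, so it is onto. Its kernel is $J_1$. Indeed, it kills $J_1$. Conversely, if $F(\xi)=0$, then the norm function of $F$ lies in $C_0(X\setminus\{x\})$, so $F$ is a limit of elements $(\rho\circ p)F$ with $\rho\in C_c(X\setminus\{x\})$.

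Evaluation at $\xi$ also carries $J_2$ onto $\overline{C_0(X\setminus\{x\})A_\sigma}$. Hence $F\mapsto F(\xi)(x)$ identifies $(E*A_\sigma)(x)$ with $A_\sigma(x)=C^*(G,\sigma_x)$. By (1), the map
$$\theta_x(F)=M_{f_\xi}^{-1}\bigl(F(\xi)(x)\bigr)$$
therefore identifies $(E*A_\sigma)(x)$ equivariantly with $C^*(G,u_x)$. It does not depend on the choice of $\xi$, because $F(\gamma\xi)(x)=M_\gamma(F(\xi)(x))$ and $M_{f_{\gamma\xi}}=M_\gamma M_{f_\xi}$.

*Sections.* If $\rho=1$ on $\operatorname{supp}\psi$, then $\theta_x(F_{\rho,\psi,a})=\psi(x)a$ for every $x$.

Both hypotheses of Lemma 3 hold. ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* By Lemma 1, $\varphi$ is continuous, so Proposition 4 applies to it. The cocycle $v$ is pointwise trivial because $[u_x]=[\varphi(x)\circ\eta]$. By Lemmas 1 and 2, $\mathcal E_v$ is a free and proper $K$-bundle. Apply Proposition 5 with $E=\mathcal E_v$, $\sigma=u_\varphi$ and $f_{(f,x)}=f$. Together with Proposition 4, this gives
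$$A_u\cong\mathcal E_v*A_{u_\varphi}\cong\mathcal E_v*\varphi^*C^*(H).$$
Through this isomorphism, $A_u$ with its dual action is itself an equivariant imprimitivity bimodule on which the left and right actions of $C_0(X)$ agree. This is the asserted Morita equivalence. ∎

*Proof of Theorem B.* The group $H^2(L,\mathbb T)$ is Hausdorff for every locally compact abelian group $L$ [Mo76b, Theorem 7]. Equivalently, the coboundaries on $L$ form a closed subgroup. So Lemma 2, applied to $G_{\mathrm{ab}}$, shows that $\mathcal E_w$ is a free and proper $K$-bundle.

For $\xi=(f,x)\in\mathcal E_w$, let $f_\xi$ be the composition of $f$ with $G\to G_{\mathrm{ab}}$. This quotient map pulls null sets back to null sets, so $\xi\mapsto f_\xi$ is continuous into $P_1$. Also $f_{\gamma\xi}=\gamma f_\xi$ and $\partial f_\xi=(\inf w)_x$. Proposition 5 now applies. ∎

**The formula.** The isomorphism in Theorem A is explicit. It sends $b\in L^1(G,C_0(X))$ to the element whose value at $(f,x)\in\mathcal E_v$ is
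$$\bigl(s\mapsto f(s)\,b(s)(x)\bigr)\in C^*(G,\varphi(x)\circ\eta)=C^*(H)(\varphi(x)).$$
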